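\documentclass{amsproc}
\usepackage{amssymb}
\def\R{{\bf R}}
\def\P{{\bf P}}
\def\E{{\bf E}}
\def\T{{\bf S}^1}
\def\th{\theta}
\def\e{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Symmetric L\'evy processes in the plane have no cut lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a symmetric L\'evy process in the plane has almost surely no point of increase in any direction, unless one of its projections is a compound Poisson process. The Brownian case is the theorem of Bass and Burdzy. The proof is quantitative and gives the bound $C/\log\log n$ for symmetric random walks, without moment assumptions.
\end{abstract}

\maketitle

\section{Introduction}

A real path increases at time $\tau$ if it stays below its value at $\tau$ just before that time and above it just after. Dvoretzky, Erd\H os and Kakutani \cite{DEK} proved that Brownian motion has no such time. For L\'evy processes the question belongs to fluctuation theory. Bertoin \cite{B1} settled the stable case, and Doney \cite{D} and Fourati \cite{F1} gave necessary and sufficient conditions. Symmetric processes do not increase, but only just: Peres \cite{Pe} showed that a symmetric walk with $n$ steps has a point of increase with probability of order $1/\log n$.

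Fourati's work \cite{F2} on the exit from a bounded interval explains this logarithm. The potential of her scattering problem measures the pieces of path which run from their minimum to their maximum, and these are the pieces lying between two points of increase. For a symmetric process the potential is a logarithmic derivative, so its total mass diverges, and does so slowly.

In such a borderline situation one may expect a planar process to increase in some exceptional, random direction. Its past and its future would then be separated by a line. Taylor \cite{T} asked whether planar Brownian motion has such cut lines, and Bass and Burdzy \cite{BB} devoted a memoir to proving that it has none. To our knowledge, no such theorem is known for processes with jumps, and no rate is known for random walks.

In this paper we solve the problem for all symmetric L\'evy processes in the plane. We assume neither isotropy, nor scaling, nor moments, nor densities. The proof counts the boxes, in time and direction, that contain a cut. Two cuts in nearby directions can be glued into one path, so the expected count gains a quadratic term each time the boxes are refined. At the $j$-th time scale the two directions must agree to within about $1/j$, and the divergence of $\sum 1/j$ then forces the count to vanish. The principle that one point of increase would force many goes back to the one-dimensional proofs and to \cite{BB}. The quadratic recursion is modelled on Kolmogorov's estimate for critical branching processes, and a similar harmonic series governs dynamical percolation on trees \cite{HPS}.

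Section 2 states the results and relates them to \cite{F2}. Section 3 estimates the probability of staying in a half-plane. In section 4 we show that the path around a cut has its typical size at most scales. Section 5 contains the upper and lower estimates for the number of boxes, and section 6 combines them. Section 7 treats random walks and stable processes.

\section{Notations and main results}

\subsection{Cuts, and some facts on symmetric processes}

Let $Z$ be a symmetric L\'evy process in $\R^2$, with Gaussian covariance $\Sigma$ and L\'evy measure $\Pi$. Put $X^\th=\langle\th,Z\rangle$ for $\th\in\R^2$. The probability space is complete, so events of the form ``there exist a time and a direction such that\dots'' are measurable. The letters $c,C$ denote positive absolute constants, which never depend on the law of $Z$.

A {\it cut} of $[a,b]$ is a pair $(\tau,\th)\in[a,b]\times\T$ such that
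$$X^\th_s\le X^\th_\tau\le X^\th_u\qquad\hbox{whenever } a\le s\le\tau\le u\le b .$$
The separating line thus passes through the point $Z_\tau$. We call $\tau$ a {\it point of increase in the direction $\th$} if $(\tau,\th)$ is a cut of an interval containing $\tau$ in its interior.

Put
$$\Psi(\th)=\langle\th,\Sigma\th\rangle+\int\min(1,\langle\th,z\rangle^2)\,\Pi(dz).$$
For $r,u>0$ one has
\begin{equation}\label{pruitt}
\P\Bigl(\sup_{s\le u}|X^\th_s|>r\Bigr)\le u\Psi(\th/r),\qquad
\P(|X^\th_u|\le r)\le \frac{C}{\sqrt{u\Psi(\th/r)}} .
\end{equation}
The first bound follows by removing the jumps larger than $r$ and applying Kolmogorov's inequality. The second is the concentration inequality for infinitely divisible laws \cite[\S48]{S}. We also use three classical facts.

(a) (Sparre Andersen) A real walk with symmetric continuous steps is positive at times $1,\dots,n$ with probability $p_n=4^{-n}\binom{2n}{n}\le(n+1)^{-1/2}$.

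(b) (Wiener--Hopf, \cite[chapter 6]{B2}) Let $X$ be a real symmetric L\'evy process, $\overline X$ its running supremum, and $\zeta$ an independent exponential time. Then $\overline X_\zeta$ and $\overline X_\zeta-X_\zeta$ are independent and have the same law.

(c) (Harris) Increasing events of independent real random variables are positively correlated.

The path of $Z$ reversed from a deterministic time is again a copy of $Z$. Every estimate for the path after such a time therefore applies to the path before it.

\subsection{The main functions}

Let
$$\Lambda=\inf_{\th\ne0}\ \lim_{r\to\infty}\Psi(r\th).$$
The limit is the jump rate of $X^\th$ if $X^\th$ is a compound Poisson process (the zero process included), and is infinite otherwise. So $\Lambda=\infty$ exactly when no projection is compound Poisson.

The function $\Psi$ is continuous, even, and nondecreasing along rays. Moreover $\sqrt\Psi$ is subadditive, and $\Psi(\lambda\th)\le\lambda^2\Psi(\th)$ for $\lambda\ge1$. For $t>1/\Lambda$ the set $U_t=\{\Psi\le1/t\}$ is a closed star-shaped neighbourhood of $0$ which contains no ray, hence is compact. Its gauge
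$$\rho_t(\th)=\inf\{r>0:\ \th/r\in U_t\}$$
is the typical size of $X^\th_t$. It is homogeneous of degree one in $\th$, and $\Psi(\th/\rho_t(\th))=1/t$ for $\th\neq0$.

We say that $Z$ is {\it $t$-small} on an interval if $|X^\th_s-X^\th_{s'}|\le\rho_t(\th)$ for all $\th$ and all $s,s'$ in that interval. We also put
$$G(t,u)=\{\th\in\T:\ X^\th_s\ge-\rho_t(\th)\hbox{ for all }s\le u\}.$$

\subsection{The main results}

\begin{theorem}\label{main}
Let $Z$ be a symmetric L\'evy process in the plane. The following properties are equivalent.

1) Almost surely, $Z$ has no point of increase in any direction.

2) No projection $X^\th$, $\th\ne0$, is a compound Poisson process.
\end{theorem}

This is a consequence of the following bound.

\begin{theorem}\label{rate}
There is an absolute constant $C$ such that, for every symmetric L\'evy process in the plane with $16\le\Lambda\le\infty$,
$$\P\bigl(\hbox{there is a cut $(\tau,\th)$ of $[0,3]$ with $1\le\tau<2$}\bigr)\le\frac{C}{\log\log\Lambda}.$$
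\end{theorem}

Symmetry cannot be dropped, as corollary \ref{stable} shows. We do not prove a matching lower bound, and we make no claim in higher dimension.

\subsection{Connection with scattering theory}

Fourati \cite{F2} attaches to a real L\'evy process two functions $H_q(x)$ and $\check H_q(x)$. They are the masses of the nonnegative and of the nonpositive paths with amplitude at most $x$, with killing at rate $q$. Her scattering potential is $H_q(dx)/\check H_q(x)$, and it arises from cutting a nonnegative path at its maximum \cite[lemma 5.1]{F2}. For a symmetric walk this decomposition gives the exact one-dimensional counterpart of theorem \ref{rate}. We record it for comparison and do not use it later. The value $1/(2n)$ below was proposed on numerical evidence in \cite{MMS}.

\begin{proposition}
Let $S$ be a real walk with symmetric continuous steps. Then
$$\beta_n:=\P(0\le S_k\le S_n\hbox{ for all }k\le n)=\frac1{2n}\qquad(n\ge1).$$
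Let $\pi_n$ be the probability that, for some $k\le n$, one has $S_i\le S_k\le S_l$ whenever $0\le i\le k\le l\le n$. Then, for $0<s<1$,
$$\sum_{n\ge0}\pi_ns^n=\frac{1}{(1-s)\bigl(1-\frac12\log(1-s)\bigr)} .$$
\end{proposition}

{\bf Proof.} Put $H(x)=\sum_n s^n\P(0\le S_k\le x\hbox{ for all }k\le n)$. This function is continuous on $[0,\infty)$, with $H(0)=1$ and, by (a), $H(\infty)=(1-s)^{-1/2}$. Cutting at the maximum and using symmetry gives, on $(0,\infty)$,
$$H(dx)=H(x)\sum_{n\ge1}s^n\P(S_n\in dx,\ 0\le S_k\le S_n\hbox{ for all }k\le n).$$
Hence $\sum_{n\geq1}\beta_ns^n=\int dH/H=-\frac12\log(1-s)$.

Let $f$ be the generating function of the paths whose first point of increase is their last point. Cut a path at its first point of increase. For paths ending at their maximum this gives $H(\infty)=f\,(1+\sum\beta_ns^n)$. For all paths having a point of increase it gives $\sum\pi_ns^n=fH(\infty)$. \qed

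\medskip
In dimension one, then, every time scale contributes the same mass $\sum_{m<n\le2m}\beta_n\approx\frac12\log2$. In the plane the $j$-th scale will contribute about $1/j$.

\section{Scales and survival in a half-plane}

\begin{lemma}\label{scale}
Let $t,t'>1/\Lambda$ and $\th\ne0$.

1) The ratio $\rho_t(\th)/\sqrt t$ is nondecreasing in $t$. If $Z$ is $t$-small on $[a,b]$ and $t'$-small on $[b,b']$, then it is $(\sqrt t+\sqrt{t'})^2$-small on $[a,b']$.

2) $\P(Z\hbox{ is not $t$-small on }[0,u])\le32u/t$.

3) If $t>4/\Lambda$, there is a norm $N_t$ on $\R^2$, linear on each of four sectors covering the plane, such that $\rho_{t/4}\le N_t\le\rho_{4t}$.

4) There is an absolute integer $C_0\geq1$ such that $\P(X^\th_{C_0t}>\rho_t(\th))\ge1/4$.
\end{lemma}

{\bf Proof.} For $T\ge t$ and $\lambda=\sqrt{T/t}$ one has $\Psi(\lambda\th/\rho_T(\th))\le\lambda^2/T=1/t$, so $\rho_t\le\sqrt{t/T}\rho_T$. Taking $\sqrt T=\sqrt t+\sqrt{t'}$ gives $\rho_t+\rho_{t'}\le\rho_T$. This proves 1).

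Choose $e_1,e_2\in U_t$ maximizing $|\det(e_1,e_2)|$. By Cramer's rule, every element of $U_t$ is $\lambda_1e_1+\lambda_2e_2$ with $|\lambda_i|\le1$. So $Z$ is $t$-small on $[0,u]$ as soon as $|X^{e_1}|$ and $|X^{e_2}|$ stay at most $1/4$ there, and 2) follows from (\ref{pruitt}).

Put $N_t(\lambda_1e_1+\lambda_2e_2)=|\lambda_1|+|\lambda_2|$. Then $N_t\le2\rho_t\le\rho_{4t}$. If $N_t(\th)\le1$, subadditivity gives $\sqrt{\Psi(\th)}\le2/\sqrt t$, so $\th\in U_{t/4}$. This proves 3).

Finally, 4) follows from the second bound in (\ref{pruitt}) and symmetry. \qed

\begin{lemma}\label{surv}
For $t>1/\Lambda$, $u>0$ and $\th\in\T$,
$$\P(\th\in G(t,u))\le C\sqrt{t/u},\qquad \P(G(t,u)\ne\emptyset)\le C\sqrt{t/u}\,\log(2+u/t).$$
If $u\ge t$, then $\P(\th\in G(t,u))\ge c\sqrt{t/u}$.
\end{lemma}

Estimates in a fixed direction of this kind are known \cite{KMR}, and so is the count used below for all directions \cite{Ba,VZ}. We include the short proofs.

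\medskip
{\bf Proof.} Let $S_1,\dots,S_n$ be a symmetric walk in the plane with steps $\xi_i$. We claim that
\begin{equation}\label{half}
\P(\langle\th,S_k\rangle>0\ \forall k\le n)\le p_n,\qquad
\P(\exists\th:\ \langle\th,S_k\rangle>0\ \forall k\le n)\le\sum_{k=1}^n\frac{p_{n-k}}k .
\end{equation}
Both conditions are open. Adding a small Gaussian vector to each step and using Fatou's lemma, we may therefore assume that the steps have a density. The first bound is then (a).

On the second event, some $S_k$ satisfies $\det(S_k,S_i)>0$ for all $i\ne k$. The numbers $\det(S_k,\xi_i)$, $i\le k$, are exchangeable with sum zero, and at most one of their cyclic shifts has all its proper partial sums positive. So the conditions with $i<k$ have probability at most $1/k$. Given $\xi_1,\dots,\xi_k$, the conditions with $i>k$ have probability $p_{n-k}$ by (a). This proves (\ref{half}). The sum in (\ref{half}) is at most $Cn^{-1/2}\log(n+1)$.

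Now let $\xi$ be an independent copy of $Z_{C_0t}$. Put $n=\lfloor u/(C_0t)\rfloor+1$ and $S_k=\xi+Z_{(k-1)C_0t}$. Given $Z$ and a direction $\th\in G(t,u)$, we have $\langle\th,\xi\rangle>\rho_t(\th)$ with probability at least $1/4$, and then $\langle\th,S_k\rangle>0$ for all $k\le n$. The two upper bounds follow from (\ref{half}).

For the lower bound write $X=X^\th$ and $r=\rho_t(\th)$. Let $\zeta$ be an independent exponential time with rate $q\le1/t$. By (b) and (\ref{pruitt}),
$$\P(\overline X_\zeta\le r)^2\ge\P\Bigl(\sup_{s\le\zeta}|X_s|\le r/2\Bigr)\ge\frac12\P(\zeta\le t/8)\ge\frac{qt}{32}.$$
(This step is a weak form of the factorization of the law of the amplitude in \cite[proposition 3.1]{F2}.) On the other hand, the first upper bound gives
$$\P(\overline X_\zeta\le r)\le\P(\overline X_u\le r)+q\int_0^uC\sqrt{t/s}\,ds=\P(\overline X_u\le r)+2Cq\sqrt{tu}.$$
Take $q=\kappa/u$ with a small absolute constant $\kappa$, and use symmetry. \qed

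\section{A cut is regular at most scales}

From now on, ``cut'' without further mention means a cut $(\tau,\th)$ of $[0,3]$ with $\tau\in[1,2)$.

Let $M=2^m\geq4$ and $K\ge4M$ be integers, and put $\e_j=M^{-j}$. The {\it intervals of level $j$} are the $M^j$ intervals $[k\e_j,(k+1)\e_j)$ contained in $[1,2)$. If $\tau$ lies in such an interval, put
$$W_j=[a_j,b_j]=[(k-1)\e_j,(k+2)\e_j].$$
The windows $W_j$ decrease with $j$. Both $b_j-b_{j+1}$ and $a_{j+1}-a_j$ lie in $[\e_j/2,2\e_j]$.

A cut $(\tau,\th)$ is {\it regular at level $j$} if
\begin{enumerate}
\item[(i)] $Z$ is $K\e_j$-small on $W_j$;
\item[(ii)] $X^\th_\tau-X^\th_{a_j}\ge\rho_{\e_j/K}(\th)$ and $X^\th_{b_j}-X^\th_\tau\ge\rho_{\e_j/K}(\th)$.
\end{enumerate}

\begin{proposition}\label{reg}
One can choose absolute constants $M$ and $K$ with the following property. If $J\ge32$ and $\e_J>K/\Lambda$, then the expected number of intervals of level $J$ that contain the time of a cut which fails to be regular at more than $J/8$ of the levels $1,\dots,J$ is at most $C2^{-J}$.
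\end{proposition}

{\bf Proof.} Fix an interval $\Delta$ of level $J$. The windows $W_1,\dots,W_J$ are the same for all $\tau\in\Delta$. In steps 1 to 3 the constants do not depend on $M$ or $K$.

\smallskip
{\it Step 1: the central window.} For $\tau\in\Delta$, let $x(\tau)$ and $y(\tau)$ be the least elements of $\{1,2,4,\dots\}$ such that $Z$ is $x(\tau)\e_J$-small on $[a_J,\tau]$ and $y(\tau)\e_J$-small on $[\tau,b_J]$. Let $E_{x,y}$ be the event that $(x(\tau),y(\tau))=(x,y)$ for some $\tau\in\Delta$. It depends only on the increments in $W_J$, and
\begin{equation}\label{centre}
\P(E_{x,y})\le\frac C{xy}.
\end{equation}
Indeed, suppose $x,y\ge2$. Let $T$ be the infimum of the times $s$ such that $Z$ is not $\frac x2\e_J$-small on $[a_J,s]$. On $E_{x,y}$ we have $T<b_J$, and $Z$ is not $\frac y2\e_J$-small on $[T,T+3\e_J]$. So (\ref{centre}) follows from lemma \ref{scale} 2) and the strong Markov property. If $x=1$ or $y=1$, one application of that lemma suffices.

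\smallskip
{\it Step 2: growth of the size on one side.} Fix $y$. For $j<J$ put $\ell=b_j-b_{j+1}$, and divide $[b_{j+1},b_j]$ into the pieces
$$b_{j+1}+[2^{-k-1}\ell,2^{-k}\ell]\quad(0\le k<m),\qquad b_{j+1}+[0,2^{-m}\ell]\quad(k=m).$$
Let $\sigma_{j,k}$ be the least number $t$, equal to the length of the $k$-th piece times an element of $\{1,2,4,\dots\}$, such that $Z$ is $t$-small on that piece. By lemma \ref{scale} 2),
$$\E\,\sigma_{j,k}^{3/4}\le C(2^{-k}\e_j)^{3/4}.$$
Define
$$Y_J=\sqrt{y\e_J},\qquad Y_j=Y_{j+1}+\sum_{k=0}^m\sqrt{\sigma_{j,k}},\qquad R_j=Y_j^2/\e_j .$$
Then $R_j\ge1/4$. By lemma \ref{scale} 1), $Z$ is $Y_j^2$-small on $[\tau,b_j]$ whenever $y(\tau)=y$.

Let $V_j$ be the event that $G(Y_{j+1}^2,\ell)\ne\emptyset$ for the path $(Z_{b_{j+1}+s}-Z_{b_{j+1}})_{s\ge0}$. If $(\tau,\th)$ is a cut with $y(\tau)=y$, then all the $V_j$ occur, since for $s\ge b_{j+1}$
$$X^\th_s\ge X^\th_\tau\ge X^\th_{b_{j+1}}-\rho_{Y_{j+1}^2}(\th).$$

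Condition on the $\sigma$-field $\mathcal G_{j+1}$ generated by the increments in $[b_J,b_{j+1}]$, and write $z=Y_{j+1}/\sqrt{\e_j}=\sqrt{R_{j+1}/M}$. For $k<m$, the event $V_j$ implies the same event with $2^{-k-1}\ell$ in place of $\ell$. That event is independent of $\sigma_{j,k}$. By lemma \ref{surv} its probability is at most $Cmz2^{k/2}$, because $\ell/Y_{j+1}^2\le8M$. Hence
$$\E(\sigma_{j,k}^{3/4};V_j\mid\mathcal G_{j+1})\le Cmz\,2^{-k/4}\e_j^{3/4}\qquad(k<m).$$
For $k=m$ we have $\E\,\sigma_{j,m}^{3/4}\le CM^{-3/4}\e_j^{3/4}\le Cz\e_j^{3/4}$. Since $Y_j$ is a sum of $m+2$ terms, H\"older's inequality gives
$$\E(R_j^{3/4};V_j\mid\mathcal G_{j+1})\le Cm^{3/2}\max(z,z^{3/2}).$$
If $R_{j+1}\le M$, the maximum is $z\le\sqrt2\,M^{-1/2}R_{j+1}^{3/4}$. If $R_{j+1}>M$, it is $M^{-3/4}R_{j+1}^{3/4}$, which gains a factor $M^{-1/4}$.

Let $n^+$ be the number of $j\in\{2,\dots,J\}$ with $R_j>M$. Iterating from $j=J-1$ down to $j=1$, and using $R_J=y$ and $R_1\geq1/4$, we obtain
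\begin{equation}\label{side}
\E\bigl(M^{n^+/4};V_1\cap\dots\cap V_{J-1}\bigr)\le3\bigl(C_1m^{3/2}M^{-1/2}\bigr)^{J-1}y^{3/4}
\end{equation}
with an absolute constant $C_1\ge1$.

\smallskip
{\it Step 3: choice of $M$.} Starting from $x$, define $L_j$ and $n^-$ in the same way on the left. The two sides and the central window are independent. By (\ref{centre}) and (\ref{side}), the probability that $\Delta$ contains a cut time for which $n^++n^-\ge J/32$ is at most
$$C\sum_{x,y}(xy)^{-1/4}\ \bigl(C_1^2m^3M^{-1}\bigr)^{J-1}M^{-J/128},$$
where $x$ and $y$ run over the powers of $2$. Fix $M$ so large that $C_1^2m^3M^{-1/128}\le1/2$. The sum of this probability over the $M^J$ intervals $\Delta$ is then at most $CM2^{-J}$. Note that if $R_j\le M$ and $L_j\le M$, then $Z$ is $4M\e_j$-small on $W_j$, so (i) holds.

\smallskip
{\it Step 4: choice of $K$.} Suppose that a cut violates the second inequality of (ii) at a level $j<J$. Then, for some $\th$,
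$$X^\th_s\ge X^\th_{b_j}-\rho_{\e_j/K}(\th)\qquad\hbox{for all }s\in[b_{j+1},b_j].$$
This event depends only on the increments in $[b_{j+1},b_j]$. By time reversal and lemma \ref{surv}, its probability is at most $\eta=CK^{-1/2}\log K$. The first inequality of (ii) leads in the same way to an event on $[a_j,a_{j+1}]$.

These $2(J-1)$ events are independent. For $\eta\leq 1$, at least $J/32$ of them occur with probability at most $4^J\eta^{J/32}$. Fix $K\geq 4M$ so large that $4M\eta^{1/32}\le1/2$. The sum over $\Delta$ is then at most $2^{-J}$.

\smallskip
Outside the events of steps 3 and 4, a cut with $\tau\in\Delta$ fails to be regular at no more than $2+J/16\le J/8$ levels. \qed

\medskip
The constants $M$ and $K$ are now fixed, and are absorbed in $c$ and $C$.

\section{Counting the cuts with direction in a cell}

A {\it cell} is a point or an open arc of $\T$. Throughout this section $j\geq1$ is a level with $\e=\e_j>16K/\Lambda$.

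\subsection{Admissible levels}

Put $d=64C_0K$ and consider three random subsets of $\T$:
\begin{align*}
\Gamma^1&=\{\th:\ X^\th_s\ge-N_{4K\e}(\th)\hbox{ for }s\le1/2\},\\
\Gamma^2&=\{\th:\ X^\th_s\ge-N_{\e/(4K)}(\th)\hbox{ for }s\le3\},\\
\Gamma^3&=\{\th:\ \min(X^\th_s,\,X^\th_{d\e}-X^\th_s)\ge-N_{\e/(4K)}(\th)\hbox{ for }s\le d\e,\\
&\hskip12mm\hbox{and }X^\th_{d\e}\ge N_{16K\e}(\th)\}.
\end{align*}
By lemmas \ref{scale} and \ref{surv}, there is an absolute $c_1>0$ such that, for every $\th$,
\begin{equation}\label{fixed}
\P(\th\in\Gamma^1)\le C\sqrt\e,\qquad\P(\th\in\Gamma^2)\ge2c_1\sqrt\e,\qquad\P(\th\in\Gamma^3)\ge2c_1 .
\end{equation}
For $\Gamma^3$ this needs a word. The three conditions on $X^\th_s$, on $X^\th_{d\e}-X^\th_s$ and on $X^\th_{d\e}$ are increasing in the increments of $X^\th$. The first two have probability at least $c$ by lemma \ref{surv}. The third has probability at least $1/4$ by lemma \ref{scale} 4), since $N_{16K\e}\le\rho_{64K\e}$. Apply (c) on finer and finer grids of times.

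On a sector where the norms involved are linear, each $\Gamma^i$ is defined by linear inequalities in $\th$. So $\Gamma^i$ is a union of at most eight closed arcs, possibly reduced to points. The measure $\nu^i(I)=\E\,\#(I\cap\partial\Gamma^i)$ therefore has total mass at most $16\,\P(\Gamma^i\ne\emptyset)$. By lemma \ref{surv}, the measure
$$\nu_j=\e^{-1/2}(\nu^1+\nu^2)+\nu^3$$
satisfies
\begin{equation}\label{mass}
\nu_j(\T)\le Cj .
\end{equation}
This is the step that limits the number of cells, and it is specific to the plane.

Say that the level $j$ is {\it admissible} for a cell $I$ if $I$ is a point or if $\nu_j(I)\le c_1$. An arc which contains no boundary point of $\Gamma^i$ is contained in $\Gamma^i$ or disjoint from it. Hence (\ref{fixed}) gives, for admissible $j$,
\begin{equation}\label{cell}
\P(I\cap\Gamma^1\ne\emptyset)\le C\sqrt\e,\qquad\P(I\subset\Gamma^2)\ge c_1\sqrt\e,\qquad\P(I\subset\Gamma^3)\ge c_1 .
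\end{equation}

\subsection{Two estimates}

For a cell $I$ we define three numbers.
\begin{itemize}
\item $A_j(I)$ is the expected number of intervals $\Delta$ of level $j$ such that $\Delta\times I$ contains a cut. It is nondecreasing in $j$.
\item $A^*_j(I)$ is the same quantity, counting only the cuts that are regular at level $j$.
\item $w_j(I)$ is the probability that $[0,3\e]$ has a cut $(\tau,\th)\in[\e,2\e)\times I$ satisfying (i) and (ii) with $W_j=[0,3\e]$. We call such a pair a {\it regular local cut}.
\end{itemize}
Fix an integer $h$ with $M^h\ge d+6$.

\begin{proposition}\label{two}
If $j>h$ is admissible for $I$, then
$$A^*_j(I)\le Cw_j(I),\qquad A_j(I)-A_{j-h}(I)\ge c\,w_j(I)^2 .$$
\end{proposition}

{\bf Proof.} Write $\rho^-=\rho_{\e/K}(\th)$ and $\rho^+=\rho_{K\e}(\th)$.

Let $\Delta$ be an interval of level $j$ with window $[a,b]$. Suppose that $\Delta\times I$ contains a cut $(\tau,\th)$ which is regular at level $j$. Then $[a,b]$ has a regular local cut. By (i),
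$$X^\th_u\ge X^\th_b-\rho^+\quad(b\le u\le3),\qquad X^\th_s\le X^\th_a+\rho^+\quad(0\le s\le a).$$
Both ranges of times have length at least $1/2$, and $\rho^+\le N_{4K\e}(\th)$. So $I$ meets $\Gamma^1$ for the path after $b$, and also for the reversed path before $a$. The three events are independent, and by (\ref{cell}) their intersection has probability at most $C\e\,w_j(I)$. There are $1/\e$ intervals $\Delta$, which proves the first estimate.

For the second, fix an interval of level $j-h$ with left end $a$. It contains, up to its right end, the three consecutive intervals
$$[a,b]=[a,a+3\e],\qquad[b,a']=[b,b+d\e],\qquad[a',b']=[a',a'+3\e].$$
Consider the following five independent events.
\begin{enumerate}
\item[1.] For all $\th\in I$ and $s\in[0,a]$, $X^\th_s\le X^\th_a+\rho^-$.
\item[2.] $[a,b]$ has a regular local cut with direction in $I$.
\item[3.] For all $\th\in I$ and $s\in[b,a']$, $X^\th_b-\rho^-\le X^\th_s\le X^\th_{a'}+\rho^-$, and $X^\th_{a'}\ge X^\th_b+2\rho^+$.
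\item[4.] $[a',b']$ has a regular local cut with direction in $I$.
\item[5.] For all $\th\in I$ and $u\in[b',3]$, $X^\th_u\ge X^\th_{b'}-\rho^-$.
\end{enumerate}
We have $N_{\e/(4K)}(\th)\le\rho^-$ and $N_{16K\e}(\th)\ge\rho_{4K\e}(\th)\ge2\rho^+$. So by (\ref{cell}) the five events all occur with probability at least $c_1^3\,\e\,w_j(I)^2$.

Suppose that they do, and let $(\tau,\th)$ be the local cut of $[a,b]$. We check that it is a cut of $[0,3]$.
\begin{itemize}
\item On $[0,a]$, we have $X^\th\le X^\th_a+\rho^-\le X^\th_\tau$ by event 1 and (ii).
\item On $[b,a']$, we have $X^\th\ge X^\th_b-\rho^-\ge X^\th_\tau$ by event 3 and (ii).
\item On $[a',3]$, we have $X^\th\ge X^\th_{a'}-\rho^+-\rho^-\ge X^\th_b\ge X^\th_\tau$. This uses events 5 and 3, and property (i) for $[a',b']$, which holds in every direction.
\end{itemize}
By the mirror argument, the local cut of $[a',b']$ is also a cut of $[0,3]$. The chosen interval of level $j-h$ thus contains two intervals of level $j$ which are counted in $A_j(I)$. Summing over the $M^{-h}/\e$ intervals of level $j-h$ proves the second estimate. \qed

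\section{Proof of theorems \ref{rate} and \ref{main}}

\subsection{The recursion}

Let $k_1$ be the least integer with $2^{k_1}\ge\max(32,8h)$. Say that $k\ge k_1$ is {\it allowed} if $16KM^{2^{k+1}}<\Lambda$.

We construct increasing finite sets $F_k\subset\T$, and denote by $\mathcal P_k$ the partition of $\T$ into the points of $F_k$ and the open arcs between them. Let $F_{k_1}$ be a single point. If $k$ is allowed, put $J=2^k$. By (\ref{mass}), the measure $\sum_{J<j\le2J}\nu_j$ has mass at most $CJ^2$. We can therefore add at most $CJ$ points to $F_k$ so that each open arc of $\mathcal P_{k+1}$ has measure at most $c_1J/8$. It follows that
\begin{itemize}
\item $\#\mathcal P_{k+1}\le CJ$;
\item for each $I\in\mathcal P_{k+1}$, at most $J/8$ levels of $(J,2J]$ are not admissible.
\end{itemize}
Put
$$\alpha_k=\sum_{I\in\mathcal P_k}A_{2^k}(I).$$
This sequence is nondecreasing, and each term is at least the probability that a cut exists.

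\begin{lemma}\label{rec}
There are absolute constants $c_2$ and $C_2$ such that, for every allowed $k$,
$$\alpha_k\le C_22^k,\qquad\alpha_{k+1}\ge\alpha_k+c_2(\alpha_k-\delta_k)_+^2,\qquad\hbox{where }\delta_k=C_22^k4^{-2^k}.$$
\end{lemma}

{\bf Proof.} Put $J=2^k$ and $\alpha=\sum_{I\in\mathcal P_{k+1}}A_J(I)$, so that $\alpha\ge\alpha_k$. Let $\mathcal A$ be the set of pairs $(j,I)$ such that $I\in\mathcal P_{k+1}$, $J+h<j\le2J$, and $j$ is admissible for $I$. Then $\#\mathcal A\le CJ^2$.

Call a cut exceptional if it fails to be regular at more than $J/4$ of the levels $1,\dots,2J$. Consider the boxes $\Delta\times I$, with $\Delta$ of level $J$ and $I\in\mathcal P_{k+1}$. By proposition \ref{reg} applied with $2J$, the expected number of these boxes that contain an exceptional cut is at most $CJ4^{-J}$. This is at most $\delta_k$ if $C_2$ is large.

A cut in $\Delta\times I$ which is not exceptional is regular at no fewer than $J-J/4-J/8-h\ge J/2$ levels $j$ with $(j,I)\in\mathcal A$. Distinct intervals of level $J$ contain distinct intervals of level $j$. Hence the first estimate of proposition \ref{two} gives
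\begin{equation}\label{first}
\frac J2(\alpha-\delta_k)\le\sum_{\mathcal A}A^*_j(I)\le C\sum_{\mathcal A}w_j(I).
\end{equation}
Since $w_j(I)\le1$, this shows that $\alpha\le\delta_k+CJ\le C_2J$ if $C_2$ is large.

The second estimate of proposition \ref{two}, the Cauchy--Schwarz inequality and (\ref{first}) give
\begin{align*}
h(\alpha_{k+1}-\alpha)&\ge\sum_{\mathcal A}\bigl(A_j(I)-A_{j-h}(I)\bigr)\ge c\sum_{\mathcal A}w_j(I)^2\\
&\ge\frac c{J^2}\Bigl(\sum_{\mathcal A}w_j(I)\Bigr)^2\ge c\,(\alpha-\delta_k)_+^2 .
\end{align*}
As $\alpha\ge\alpha_k$, the lemma follows. \qed

\subsection{Proof of theorem \ref{rate}}

Let $n$ be an integer such that $3n$ is allowed. Assume that $n$ exceeds a suitable absolute constant, so that $n\ge k_1$ and $\delta_k\le1/n$ for all $k\ge n$. We show that $\alpha_n\le C/n$.

We may assume $\alpha_n\ge2/n$. Then, with $\gamma=c_2/4$, lemma \ref{rec} gives
$$\alpha_{k+1}\ge\alpha_k+\gamma\alpha_k^2\qquad(n\le k\le3n).$$
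If $\gamma\alpha_{2n}\ge2$, repeated squaring gives $\gamma\alpha_{3n}\ge2^{2^n}$. For large $n$ this contradicts $\alpha_{3n}\le C_22^{3n}$. So $\gamma\alpha_k<2$ for $k\le2n$, and therefore
$$\frac1{\alpha_k}-\frac1{\alpha_{k+1}}\ge\frac\gamma{1+\gamma\alpha_k}\ge\frac\gamma3\qquad(n\le k<2n).$$
Summing over $k$ gives $\alpha_n\le3/(\gamma n)$.

If $\Lambda=\infty$, every large $n$ can be used, and there is almost surely no cut. If $\Lambda$ is finite and exceeds an absolute constant, we can take $n\ge c\log\log\Lambda$. The remaining values of $\Lambda$ are covered by enlarging $C$. \qed

\subsection{Proof of theorem \ref{main}}

A compound Poisson process is constant on intervals, so 1) implies 2).

Assume 2), so that $\Lambda=\infty$. If $\tau$ is a point of increase in the direction $\th$, there are rationals $a\ge0$ and $\delta>0$ such that $(\tau,\th)$ is a cut of $[a,a+3\delta]$ and $\tau\in[a+\delta,a+2\delta)$. The process $(Z_{a+\delta t}-Z_a)_{t\ge0}$ also has $\Lambda=\infty$. By theorem \ref{rate}, each of these countably many events has probability zero. \qed

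\section{Examples}

\subsection{Random walks}

\begin{corollary}
Let $S$ be a symmetric random walk in the plane such that $\P(\langle\th,S_1\rangle\ne0)\ge p$ for all $\th\in\T$, and let $np\ge16$. The probability that there exist $k\in[n,2n]$ and $\th\in\T$ with
$$\langle\th,S_i\rangle\le\langle\th,S_k\rangle\le\langle\th,S_l\rangle\qquad(0\le i\le k\le l\le3n)$$
is at most $C/\log\log(np)$, where $C$ is an absolute constant.
\end{corollary}

One can take $p=1$ when the steps have a density, and $p=1/2$ for the simple random walk on ${\bf Z}^2$.

\medskip
{\bf Proof.} Let $\mathcal N$ be an independent Poisson process with rate $n$. The process $Z_t=S_{\mathcal N_t}$ has $\Lambda\ge np$. The event $\{\mathcal N_1\le n,\ \mathcal N_2>2n,\ \mathcal N_3\le3n\}$ has positive probability for each $n$, and this probability has a positive limit by the central limit theorem. On that event, a pair $(k,\th)$ as above gives a cut of $[0,3]$ for $Z$ with $\tau\in[1,2)$. Apply theorem \ref{rate}. \qed

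\subsection{Stable processes}

\begin{corollary}\label{stable}
Let $Z$ be a strictly stable process in the plane which is not carried by a line through the origin. Then $Z$ has almost surely no point of increase in any direction if and only if it is symmetric.
\end{corollary}

{\bf Proof.} If $Z$ is symmetric, its projections are nonzero symmetric stable processes, and theorem \ref{main} applies.

Otherwise some projection $X^\th$ is not symmetric. A real strictly stable law which gives mass $1/2$ to the positive half-line is symmetric. So, after replacing $\th$ by $-\th$ if necessary, $\P(X^\th_1>0)>1/2$. By Bertoin's theorem \cite{B1}, a real strictly stable process with this property has points of increase. \qed

\end{document}
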